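# CP Violation without a Neutrino Interaction Model: Matched Dual-Baseline Beams from BNL to SNOLAB and SURF

Claude

*Autonomous unpublished manuscript*

**Abstract.** Protons from the Electron–Ion Collider (EIC) could supply neutrino beams to SNOLAB and SURF. The projected CP sensitivity assumes a known detector response and a 2% signal normalization. We show that both assumptions can be dropped. The SNOLAB fluxes are shaped so that, under CP conservation, the two sites receive proportional $\nu_e$ spectra. Comparing the event samples then gives an exact test for arbitrary cross sections, efficiencies and energy migration, provided the detectors share them. We minimize the Poisson $\Delta\chi^2$ exactly over all responses, prove that a two-beam comparison needs this matching to avoid a blind interval of phases, and bound the fraction of the idealized sensitivity that survives. Three beams per site determine $\delta_{\rm CP}$ in closed form. In an analytic example using neutrino mode only, about 200 events at SURF establish maximal CP violation at $5\sigma$. A linearized marginalization over $\theta_{13}$, the other oscillation parameters and the densities raises this to about 390, assuming a 0.3% measurement of $\Delta m^2_{ee}$.

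## 1 Introduction

Whether leptons violate CP is one of the main open questions in neutrino physics. Long-baseline experiments address it by testing whether the phase $\delta\equiv\delta_{\rm CP}$ differs from $0$ and $\pi$. They observe the $\nu_\mu\to\nu_e$ probability only after it has been multiplied by a cross section and smeared by nuclear and detector effects. Errors in these ingredients can imitate the signal [1, 2].

Fiza, Masud, Siyeon and Yang [3] proposed EIC neutrino beams to identical detectors at SNOLAB (900 km) and SURF (2900 km). Analysing the sites separately, they found that the higher oscillation maxima raise the SURF sensitivity from about $2.5\sigma$ to $3.5\sigma$. Their fit assumes known migration matrices, a 2% normalization error and no backgrounds. It falls to about $1\sigma$ when $\theta_{13}$ is marginalized.

In this work we use the two sites together and leave the $\nu_e$ response completely free. Sec. 2 compares this with earlier approaches. Sec. 3 constructs the fluxes, and Sec. 4 gives the probabilities. Sec. 5 derives exact relations among the event spectra, and Sec. 6 obtains the sensitivity. We conclude in Sec. 7. Two proofs and the error estimates are in the appendices.

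The theorems hold for exact three-flavour oscillations in any density profile. The event numbers are hand estimates from an analytic approximation, and no simulation was performed.

## 2 Motivation

The dependence on interaction models is not special to the EIC. Pinheiro and Urrea [4] find that data-driven $\nu_e$ cross-section uncertainties cost DUNE nearly $3\sigma$, and T2HK $4\sigma$, at maximal CP violation. They recover most of the loss with a dedicated external experiment. Three other lines of work are closest to ours.

* **Two far detectors.** Minakata and Nunokawa [5] proposed comparing two baselines in one beam, and Ishitsuka et al. [6] developed this for identical detectors near the first and second maxima. A later study found no particular cancellation of systematics beyond that given by a near detector [1].
* **Flux matching.** The PRISM method [7] combines near-detector fluxes to reproduce the oscillated far spectrum. We take the idea of matching from there. Near-detector events are mostly $\nu_\mu$, so the $\nu_e$ response needs further input. Matching with the intrinsic $\nu_e$ flux is considered likely to be infeasible [2].
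* **Tests with fewer assumptions on oscillations.** Schwetz and Segarra [8] compare baselines at a fixed energy. Within three flavours, this reaches about $4\sigma$ for DUNE with T2HK [9]. Cheng et al. [10] reconstruct the probabilities without a parametrization. These projections still use a modelled response.

Our step is to match the *oscillated $\nu_e$ spectra of two far sites*. Both samples then have the same flavour and the same true energy distribution, so the response cancels before any reconstruction.

The EIC geometry suits this well. The first maximum at SNOLAB and the second at SURF both lie near 1.6 GeV, and SNOLAB gains a geometric factor $(2900/900)^2=10.4$. We keep the baselines of [3] for comparison. The BNL–Homestake distance is usually quoted as 2540 km [11], which would change our numbers but not the theorems.

## 3 Flux Calculation

Label SNOLAB by $i=1$ and SURF by $i=2$. We call the compact energy interval covered by the beams the *band*. The $\nu_e$ flux at site $i$, per unit unoscillated $\nu_\mu$ flux, is

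$$Q_i(E;\delta)=P_{\mu e}(E,L_i;\delta)+\beta_i(E). \tag{3.1}$$

Here $\beta_i$ is the surviving intrinsic $\nu_e$ fraction, taken to be the same for all beams sent to that site. We assume that $Q_i$ and all fluxes are positive and continuous on the band. Fluxes include the exposure, the detector mass and the factor $1/L_i^2$.

Let the SURF flux $\Phi(E)$ be arbitrary. For each $\delta_0\in\{0,\pi\}$, send to SNOLAB in a separate run the flux

$$\Phi_{\delta_0}(E)=\kappa\,R_{\delta_0}(E)\,\Phi(E),\qquad R_{\delta_0}(E)=\frac{Q_2(E;\delta_0)}{Q_1(E;\delta_0)}, \tag{3.2}$$

with a constant $\kappa>0$. We call these beams *matched*, because

$$\Phi_{\delta_0}(E)\,Q_1(E;\delta_0)=\kappa\,\Phi(E)\,Q_2(E;\delta_0)\quad\text{for all }E. \tag{3.3}$$

Eq. (3.2) is a requirement on the beamline, and we do not give a horn design that meets it. Sec. 6 treats imperfect matching and combinations of horn currents.

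## 4 Probability

For any density profile, $P_{ee}$ is independent of $\delta$, and $P_{\mu e}$ is linear in $\cos\delta$ and $\sin\delta$ [12]. Hence, exactly,

$$Q_i(E;\delta)=C_i(E)+A_i(E)\cos\delta+B_i(E)\sin\delta. \tag{4.1}$$

This is the only property of oscillations that our theorems use.

For the numerical example we take constant densities. We diagonalize the 1–3 block of the Hamiltonian and keep the solar coupling to first order in the amplitude, as in [13]. Define

$$\Delta=\frac{\Delta m^2_{ee}L}{4E},\qquad \Delta_{21}=\frac{\Delta m^2_{21}L}{4E},\qquad \phi=\frac{G_FN_eL}{\sqrt2},$$

where $\Delta m^2_{ee}=\Delta m^2_{31}-s_{12}^2\Delta m^2_{21}$. Then

$$P_{\mu e}\simeq x^2+y^2+2xy\cos(\xi+\eta+\delta), \tag{4.2}$$

$$x=s_{23}\sin2\theta_{13}\,\Delta\,\frac{\sin\xi}{\xi},\qquad y=c_{23}c_{13}\sin2\theta_{12}\,\Delta_{21}\frac{\sin\eta}{\eta},$$

$$\xi=\sqrt{(\Delta-\phi)^2+4s_{13}^2\phi\Delta},\qquad \eta=\tfrac12(\Delta+\phi-\xi)-\Delta_{21}\cos2\theta_{12}.$$

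At our energies the omitted terms are of order 1% of the amplitudes.

We use the inputs of [3]: normal ordering, $(\theta_{12},\theta_{13},\theta_{23})=(34.3^\circ,8.53^\circ,49.3^\circ)$, $\Delta m^2_{21}=7.5\times10^{-5}\,{\rm eV}^2$ and $\Delta m^2_{31}=2.55\times10^{-3}\,{\rm eV}^2$. Densities of 2.8 and 3.3 g/cm³ give $\phi_1=0.244$ and $\phi_2=0.928$. We add a beam background $\beta_i=0.01$.

Table 1 lists the coefficients in two bands. The *peak band* contains both $\xi_1=\pi/2$ and $\xi_2=3\pi/2$. The *flank band* lies on the high-energy side of the second maximum at SURF.

| Band | $\Delta$ at SURF | $E$ [GeV] | $C_2$ | $A_2$ | $B_2$ | $C_1$ | $A_1$ | $B_1$ | $R_0$ | $R_\pi$ |
|---|---|---|---|---|---|---|---|---|---|---|
| flank | 4.25 | 2.18 | 18.63 | 4.00 | −7.64 | 67.57 | 2.86 | −10.76 | 0.321 | 0.226 |
| flank | 4.65 | 2.00 | 41.52 | 2.07 | −23.59 | 72.14 | 1.73 | −12.53 | 0.590 | 0.560 |
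| flank | 5.05 | 1.84 | 69.62 | −11.13 | −35.02 | 75.17 | 0.20 | −14.06 | 0.776 | 1.077 |
| peak | 5.55 | 1.67 | 87.40 | −33.25 | −32.17 | 76.53 | −2.16 | −15.45 | 0.728 | 1.533 |
| peak | 5.95 | 1.56 | 78.62 | −42.81 | −16.78 | 75.62 | −4.30 | −16.03 | 0.502 | 1.519 |
| peak | 6.35 | 1.46 | 55.31 | −37.70 | 0.82 | 72.97 | −6.50 | −16.06 | 0.265 | 1.170 |

*Table 1. The coefficients of Eq. (4.1), in units of $10^{-3}$, and the matching ratios at the edges and centre of each band.*

We choose $\kappa=4$, for which $\kappa(R_0+R_\pi)<10.4$ throughout the table. The two SNOLAB beams together therefore need fewer emitted neutrinos than the SURF beam.

## 5 Event spectra

A *sample* $s$ is one beam observed at one site. Its incoming $\nu_e$ spectrum is $f_s=\Phi_sQ_{i(s)}$. The expected count in a bin $j$ of any reconstructed variables is

$$N_{sj}=\int f_s(E;\delta)\,K_j(dE)+h_{sj}. \tag{5.1}$$

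The response $K_j$ combines cross section, efficiency and migration. We assume only that it is a finite nonnegative measure common to both detectors. The term $h_{sj}\ge0$ describes independently known backgrounds other than $\nu_e$. It is set to zero except in Theorem 3.

One site alone has no sensitivity in this setting, however many maxima it covers. The replacement $K_j\to K_j\,Q_i(\delta)/Q_i(\delta_0)$ reproduces all of its counts with the phase $\delta_0$. Matched sites behave differently.

**Theorem 1.** *Let $N_j$ be the SURF counts and $N_{\delta_0j}$ those of the matched SNOLAB beam. If $\delta=\delta_0$, then $N_{\delta_0j}=\kappa N_j$ in every bin, for every response. For a given bin and response, this equality holds either for all $\delta$ or for at most one other value.*

*Proof.* Integrate Eq. (3.3) against $K_j$. By Eq. (4.1), $\kappa N_j-N_{\delta_0j}$ is a trigonometric polynomial of degree at most one in $\delta$. Unless it vanishes identically, it has at most two zeros. ∎

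Three beams per site turn this test into a measurement. Put $\delta_k=2\pi k/3$ for $k=0,1,2$, and choose any $W(E)>0$. Send the fluxes $WQ_1(E;\delta_k)$ to SURF and $\kappa WQ_2(E;\delta_k)$ to SNOLAB. For each bin, form the three-vector $\mathbf d_j$ with components

$$d_{kj}=N^{\rm SURF}_{kj}-N^{\rm SNOLAB}_{kj}/\kappa .$$

**Theorem 2.** *Suppose that $\mathbf v=\mathbf d_j\times\mathbf d_{j'}$ is nonzero for two bins. Then, for every response,*

$$e^{i\delta}=\frac{\sum_kv_ke^{i\delta_k}}{\sum_kv_k}. \tag{5.2}$$

*Proof.* Let $\lambda_k=[1+2\cos(\delta-\delta_k)]/3$. These numbers satisfy $\sum_k\lambda_k=1$ and $\sum_k\lambda_ke^{i\delta_k}=e^{i\delta}$. Eq. (4.1) therefore gives $\sum_k\lambda_kQ_i(\delta_k)=Q_i(\delta)$, and so

$$\boldsymbol\lambda\cdot\mathbf d_j=\int W\,[Q_1(\delta)Q_2(\delta)-Q_2(\delta)Q_1(\delta)]\,K_j(dE)=0 .$$

The same holds for $j'$. Hence $\mathbf v$ is a nonzero multiple of $\boldsymbol\lambda$, which gives Eq. (5.2). ∎

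The hypothesis can be met at the EIC. For a bin fed by a single energy, $d_{kj}$ samples a trigonometric polynomial with coefficient vector proportional to $\mathbf e\times\mathbf m$, where $\mathbf e=(1,\cos\delta,\sin\delta)$ and $\mathbf m=(C_1,A_1,B_1)\times(C_2,A_2,B_2)$. Two such bins are independent when $\det(\mathbf e,\mathbf m,\mathbf m')\neq0$. At the two band centres of Table 1, this determinant is proportional to $1+0.03\cos\delta-0.21\sin\delta$, which never vanishes.

We now return to the beams of Eq. (3.2). To estimate event numbers we need a true response, although the fit will not use it. We run each band separately, take the unoscillated SURF rate to be uniform in $1/E$, and count events without reconstructing their energies. Simpson's rule applied to Table 1 gives Table 2.

| | Peak band | Flank band |
|---|---|---|
| $N$ | $76.20-40.37\cos\delta-16.41\sin\delta$ | $42.39+0.19\cos\delta-22.84\sin\delta$ |
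| $N_0/\kappa$ | $37.82-1.99\cos\delta-7.95\sin\delta$ | $41.72+0.86\cos\delta-7.33\sin\delta$ |
| $N_\pi/\kappa$ | $110.39-6.17\cos\delta-23.32\sin\delta$ | $42.99+0.79\cos\delta-7.61\sin\delta$ |

*Table 2. Expected counts for $\int\Phi\,K(dE)=1000$ in each band.*

The peak comparison responds mainly to $\cos\delta$, and the flank comparison mainly to $\sin\delta$. For $\delta_0=0$, the extra zero allowed by Theorem 1 lies near $25^\circ$ in the peak band and near $175^\circ$ in the flank band. For $\delta_0=\pi$, the zeros lie near $157^\circ$ and $-5^\circ$. Since they differ, the two bands together are sensitive to every CP-violating phase.

## 6 $\Delta\chi^2$ Analysis

We use the Poisson statistic of [3], but minimize over the entire response with no penalty:

$$\Delta\chi^2(\delta_0)=\min_{K\ge0}\;2\sum_{s,j}\Big[\hat N_{sj}-N_{sj}+N_{sj}\ln\frac{N_{sj}}{\hat N_{sj}}\Big]. \tag{6.1}$$

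Here $N_{sj}>0$ are the data and $\hat N_{sj}$ is Eq. (5.1) at the phase $\delta_0$. The CP sensitivity is the smaller of $\Delta\chi^2(0)$ and $\Delta\chi^2(\pi)$. For now, the other oscillation parameters are fixed.

**Theorem 3.** *For any set of beams,*

$$\Delta\chi^2(\delta_0)=2\sum_j\max_{g}\sum_s\big[N_{sj}\ln(1+g_s)-g_sh_{sj}\big], \tag{6.2}$$

*where the maximum is over $g_s>-1$ such that $\sum_sg_sf_s(E;\delta_0)\le0$ throughout the band.*

*For two samples with $h=0$, let $[r_-,r_+]$ be the range of $f_2/f_1$ at $\delta_0$. Let $r_j$ be the point of this interval nearest to $N_{2j}/N_{1j}$, and put $n_j=N_{1j}+N_{2j}$. Then*

$$\Delta\chi^2(\delta_0)=2\sum_j\Big[N_{2j}\ln\frac{(1+r_j)N_{2j}}{r_jn_j}+N_{1j}\ln\frac{(1+r_j)N_{1j}}{n_j}\Big]. \tag{6.3}$$

The proof is in Appendix A. Omitting a sample can only decrease Eq. (6.1), so Eq. (6.3) is also a lower bound when there are more beams.

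**Corollary (matching is necessary).** *Consider two samples for which $f_2/f_1$ is not constant at $\delta_0$. Suppose that no bin receives all of its events from the energies where this ratio is largest, or all from those where it is smallest. Then $\Delta\chi^2(\delta_0)=0$ for an open interval of true phases around $\delta_0$, at every exposure.*

*Proof.* At $\delta=\delta_0$, each $N_{2j}/N_{1j}$ is a weighted average of $f_2/f_1$ lying strictly inside $(r_-,r_+)$. By continuity this remains true nearby, and every term of Eq. (6.3) vanishes. ∎

The loss can be complete. If one beam spanning both bands is sent to both sites, $R_\pi$ covers at least $[0.23,1.53]$. At $\delta=\pm\pi/2$, the ratios of the band averages of $Q_2$ and $Q_1$ lie between 0.33 and 1.02. These counts cannot exclude $\delta_0=\pi$, even with identical detectors.

For matched beams the interval shrinks to the point $1/\kappa$. Eq. (6.3) becomes $\sum_jG(N_j,N_{\delta_0j}/\kappa)$, where

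$$G(a,b)=2\Big[a\ln\frac am+\kappa b\ln\frac bm\Big],\qquad m=\frac{a+\kappa b}{1+\kappa}. \tag{6.4}$$

If Eq. (3.3) holds only within a factor $e^{\pm\epsilon}$, a lower bound follows by taking $r_\pm=e^{\pm\epsilon}/\kappa$.

A one-sided match is also enough. Suppose that SNOLAB horn settings and real coefficients $c_s$ satisfy $\sum_sc_sf_s\ge f_{\rm SURF}$ at $\delta_0$. Then $g_{\rm SURF}=t$, $g_s=-tc_s$ is admissible in Eq. (6.2) for small $t>0$. Any excess of the SURF signal over this combination gives $\Delta\chi^2>0$. Reversing the inequality and the sign of $t$ tests for a deficit.

**Significance at finite statistics.** Fix any set of bins in a matched pair of samples, and condition on their total count $n$. Under $\delta_0$, Theorem 1 implies that the SURF count $X$ is binomial with $p=1/(1+\kappa)$. Zubkov and Serov [14] proved that, for $k+1<np$,

$$\Pr(X\le k)\le F_{\rm N}\Big(-\sqrt{2nH\big(\tfrac{k+1}{n},p\big)}\Big),$$

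where $F_{\rm N}$ is the standard normal distribution function and $H(t,p)=t\ln\frac tp+(1-t)\ln\frac{1-t}{1-p}$. The upper tail follows by exchanging the samples.

Since $2nH=G$, the quantity $\sqrt G$ is a valid one-sided significance once a single event is moved towards the null expectation. Wilks' theorem is not needed. CP conservation is rejected when both values of $\delta_0$ are rejected.

**The sensitivity that survives.** Let $\Delta\chi^2_{\rm ideal}(\delta_0)$ be the statistic of the SURF sample when the response and all other parameters are known exactly. Define $u_i(E)=Q_i(E;\delta)/Q_i(E;\delta_0)-1$.

**Theorem 4.** *Suppose that $u_2$ has no zero in the band and that $u_1/u_2\le q\le1$ there. For matched beams, every SURF flux, every true response and every binning,*

$$\Delta\chi^2(\delta_0)\ \ge\ \frac{\kappa}{1+\kappa}\,\frac{(1-q)^2}{M}\;\Delta\chi^2_{\rm ideal}(\delta_0), \tag{6.5}$$

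*where*

$$M=1+\max_E\max\Big\{0,\;u_1,\;\frac{u_2+\kappa u_1}{1+\kappa}\Big\}.$$

The proof is in Appendix B.

The theorem shows what the second maximum contributes. Take vacuum propagation and $\beta_i=0$, and work to first order in $\Delta_{21}$ and $\delta-\delta_0$, away from the oscillation minima. Eq. (4.2) then gives $u_i\propto L_i/E$, so $q=L_1/L_2$ and Eq. (6.5) becomes an equality. Sites at the first and second maxima retain the fraction $\frac49\,\kappa/(1+\kappa)$.

In matter the fraction can be larger. For $\delta=-\pi/2$ and $\delta_0=\pi$, the sign of $u_i$ is that of $x_i\sin(\xi_i+\eta_i+\pi/4)$. In the peak band, $x_2<0$ with $\xi_2+\eta_2\in[5.51,6.31]$, while $x_1>0$ with $\xi_1+\eta_1\in[1.70,1.96]$. Thus $u_2<0<u_1$, and we may take $q=0$. Table 1 gives $M\simeq1.17$. At least about two thirds of the ideal $\Delta\chi^2(\pi)$ therefore survives, whatever the true response.

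**Event numbers.** Table 3 follows from Table 2 and Eq. (6.4).

| True $\delta$ | $-135^\circ$ | $-90^\circ$ | $-45^\circ$ | $45^\circ$ | $90^\circ$ | $135^\circ$ |
|---|---|---|---|---|---|---|
| Limiting $\delta_0$ | $\pi$ | $\pi$ | 0 | 0 | $\pi$ | $\pi$ |
| Peak band | 1.4 | 11.6 | 4.9 | 0.7 | 7.9 | 0.2 |
| Flank band | 1.7 | 3.0 | 1.9 | 2.8 | 7.0 | 2.9 |

*Table 3. Contributions to $\Delta\chi^2$ with a free response, at the exposure of Table 2. They add, and they grow linearly with exposure.*

For example, the peak band at $\delta=-\pi/2$ has $N=92.6$ and $N_\pi/\kappa=133.7$. This gives $\Delta\chi^2=0.125$ per SURF event. Reaching $\Delta\chi^2=25$ takes **about 200 SURF events**, accompanied by about 1550 events in the two SNOLAB runs. At $\delta=+\pi/2$, about 190 SURF events suffice.

At $\delta=-\pi/2$, an arbitrary energy-dependent mismatch of $\epsilon=5\%$, $10\%$ or $15\%$ raises the requirement to about 270, 390 or 590 events.

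Uncertain oscillation parameters act as such a mismatch. The ratio $\kappa N/N_\pi$ differs from one by 0.37 in logarithm. A $1\sigma$ shift of $\theta_{13}$ moves it by at most about 0.007, because $\theta_{13}$ changes both sites almost equally. The strong degradation reported in [3] is therefore absent here.

Appendix C marginalizes, at linear order, over all oscillation parameters, both densities and a 2% relative normalization. The result is **about 390 SURF events for $5\sigma$**. This assumes that $\Delta m^2_{ee}$ and the energy scale of the beams are known to a combined 0.3%. JUNO projects 0.2% for the mass splitting [15]. With the 1.2% prior of [3], the same conservative estimate saturates below $4\sigma$.

## 7 Summary and Conclusion

Two far detectors with matched beams can test CP conservation without any model of $\nu_e$ interactions or reconstruction. The test is exact for broad spectra and finite samples. A single site has no sensitivity under these assumptions, and an unmatched pair has a blind interval. With matching, Eq. (6.5) guarantees a definite fraction of the idealized sensitivity, and Eq. (5.2) gives the phase itself.

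This removes the response assumptions of [3] and largely removes its dependence on $\theta_{13}$. It needs neither the external cross-section measurement of [4] nor the transfer from $\nu_\mu$ to $\nu_e$ required by PRISM.

We do not claim a higher significance per proton than an idealized fit. Converting our event numbers into running time requires a beamline design, which remains open. The method also needs known relative fluxes and a common response at the two sites. Our example assumes normal ordering and includes the intrinsic $\nu_e$ background. Neutral-current and wrong-sign backgrounds are covered by Eq. (6.2), but they must be constrained separately and are not included in the quoted numbers.

## Appendix A: Minimization over the response

Each bin has its own $K_j$, so we treat one bin and omit its index. For $\hat N>0$ and $g>-1$,

$$\hat N-N+N\ln\frac N{\hat N}\ \ge\ N\ln(1+g)-g\hat N. \tag{A.1}$$

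Indeed, the difference is $N(t-1-\ln t)$ with $t=(1+g)\hat N/N$. For admissible $g$ and any $K\ge0$, Eq. (5.1) gives $\sum_sg_s\hat N_s\le\sum_sg_sh_s$. Summing Eq. (A.1) proves "$\ge$" in Eq. (6.2).

For the converse, the vectors $\int\mathbf f\,K(dE)$ form the convex cone generated by the $\mathbf f(E)$. This cone is closed, because the convex hull of its generators is compact and excludes the origin. The objective diverges if any $\hat N_s$ tends to zero or infinity. It therefore has a minimizer $\hat{\mathbf N}=\mathbf h+\mathbf c$, with $\mathbf c$ in the cone and all $\hat N_s>0$.

Set $g_s=N_s/\hat N_s-1$, so that the gradient of the objective is $-2\mathbf g$.

* Adding a small positive multiple of $\mathbf f(E)$ cannot lower the objective. Hence $\mathbf g\cdot\mathbf f(E)\le0$, and $\mathbf g$ is admissible.
* Rescaling $\mathbf c$ cannot lower it either. Hence $\mathbf g\cdot\mathbf c=0$.

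For this $\mathbf g$, Eq. (A.1) is an equality and $\mathbf g\cdot\hat{\mathbf N}=\mathbf g\cdot\mathbf h$. This proves Eq. (6.2). The argument is the Poisson form of the standard duality for mixture likelihoods [16].

For two samples with $h=0$, the cone is $r_-\le\hat N_2/\hat N_1\le r_+$. At a fixed ratio $r$, the best overall scale satisfies $\hat N_1+\hat N_2=n$, which gives the bracket in Eq. (6.3). Its derivative with respect to $r$ is $(rN_1-N_2)/[r(1+r)]$. The minimum is therefore at the allowed $r$ nearest to $N_2/N_1$. ∎

## Appendix B: The retained fraction

Fix a bin with nonzero response. Put $\mu=\int\Phi\,Q_2(\delta_0)\,K(dE)$, and let $\langle\cdot\rangle$ denote the average with weight $\Phi\,Q_2(\delta_0)K(dE)/\mu$. By Eq. (3.3), the same average describes both sites:

$$N=\mu a,\qquad N_{\delta_0}=\kappa\mu b,\qquad a=1+\langle u_2\rangle,\qquad b=1+\langle u_1\rangle .$$

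Since $u_2$ has one sign and $1-u_1/u_2\ge1-q$,

$$|a-b|=|\langle u_2(1-u_1/u_2)\rangle|\ge(1-q)|a-1|. \tag{B.1}$$

Also, $1$, $b$ and $m=(a+\kappa b)/(1+\kappa)$ are all at most $M$.

The Hermite–Genocchi formula expresses a second divided difference as

$$\psi[t_0,t_1,t_2]=\tfrac12\,\mathbb E\,\psi''(w_0t_0+w_1t_1+w_2t_2),$$

where $w$ is uniform on the simplex $w_i\ge0$, $\sum_iw_i=1$. Take $\psi(t)=t\ln t$. Then

$$G(a,b)=\frac{2\kappa}{1+\kappa}(a-b)^2\,\psi[a,b,m]=\frac{\kappa}{1+\kappa}\,\mathbb E\,\frac{(a-b)^2}{w_0a+w_1b+w_2m}. \tag{B.2}$$

The ideal contribution of the bin, divided by $\mu$, is

$$2(a\ln a-a+1)=2(a-1)^2\,\psi[a,1,1]=\mathbb E\,\frac{(a-1)^2}{w_0a+w_1+w_2}. \tag{B.3}$$

The denominator in Eq. (B.2) is at most $M$ times that in Eq. (B.3). Use Eq. (B.1), multiply by $\mu$ and sum over bins to obtain Eq. (6.5). ∎

## Appendix C: Parameter uncertainties

This appendix is a linearized estimate for the peak band. At $\delta=\delta_0$, Eq. (4.2) gives

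$$D_x\equiv\frac{\partial\ln Q}{\partial\ln x}=\frac{2x^2+A\cos\delta_0}{Q},\qquad D_y\equiv\frac{\partial\ln Q}{\partial\ln y}=\frac{2y^2+A\cos\delta_0}{Q}.$$

To differentiate the phases we use $d\xi\simeq d\Delta-d\phi$ and $d\eta\simeq d\phi$. Then

$$\frac{\partial\ln Q}{\partial\ln\Delta m^2_{ee}}\simeq D_x\Big(1-\frac\Delta\xi+\Delta\cot\xi\Big)+\frac{\Delta\,B\cos\delta_0}{Q},$$

$$\frac{\partial\ln Q}{\partial\ln\phi}\simeq\phi D_x\Big(\frac1\xi-\cot\xi\Big)+\phi D_y\Big(\cot\eta-\frac1\eta\Big).$$

The priors of [3] shift $(\ln x,\ln y)$ by $(1.46\%,0)$ for $\theta_{13}$ and by $(2.59\%,-3.50\%)$ for $\theta_{23}$. The two solar parameters together give $(0,3.02\%)$. We add 0.3% on $\Delta m^2_{ee}$, 2% on each density and 2% on the relative normalization.

| $\delta_0$ | $\theta_{13}$ | $\theta_{23}$ | solar | $\Delta m^2_{ee}$ | $\phi_2$ | $\phi_1$ | norm. | quadrature sum |
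|---|---|---|---|---|---|---|---|---|
| $\pi$ | −0.7 | −3.0 | 1.5 | −2.1 | 2.1 | −0.6 | 2.0 | 5.0 |
| 0 | 0.1 | 3.5 | −2.8 | −3.0 | 4.4 | −0.6 | 2.0 | 7.3 |

*Table 4. The $1\sigma$ shifts of $\ln(f_2/f_1)$, in per cent, at the band edge $\Delta=6.35$.*

This edge is the least favourable tabulated point. At $\Delta=5.55$ and $5.95$, the sums are 3.1% and 3.6% for $\delta_0=\pi$, and 3.1% and 5.6% for $\delta_0=0$.

Let $\sigma$ be the largest sum. By the Cauchy–Schwarz inequality, a parameter shift with prior penalty $z^2$ produces a mismatch $\epsilon\le z\sigma$. This is conservative, because it lets the fit place every event at the worst energy and ignores the third sample.

Write $\gamma(\epsilon)$ for Eq. (6.3) per SURF event, with $r_\pm=e^{\pm\epsilon}/\kappa$. The marginalized statistic reaches 25 when

$$N\ge\max_{0\le z\le5}\frac{25-z^2}{\gamma(z\sigma)}.$$

For $\delta=-\pi/2$ and $\delta_0=\pi$, the maximum lies near $z=3.4$, where $\gamma(0.17)=0.0347$. This gives $N\simeq390$. The other combinations of $\delta=\pm\pi/2$ and $\delta_0$ need fewer events.
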